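\documentclass[a4paper,11pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hn}{\mathscr{H}^{n-1}}
\newcommand{\Ln}{\mathscr{L}^{n}}
\newcommand{\NF}{\mathcal{N}_F}
\newcommand{\Dd}{\widetilde{D}}
\newcommand{\res}{\mathbin{\llcorner}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The nonautonomous chain rule in $BV$ by convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This note gives a short proof of the nonautonomous chain rule of Ambrosio, Crasta, De Cicco and De Philippis \cite{ACDD}. The model for that result is Vol'pert's theorem \cite{V}, \cite[Theorem~3.96]{AFP}: composing $u\in BV_{\rm loc}(\R^n;\R^h)$ with a Lipschitz function $F\in C^1(\R^h)$ produces a $BV_{\rm loc}$ function $v=F(u)$, whose derivative has diffuse and jump parts
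\[
\Dd v=\nabla F(\tilde u)\,\Dd u,
\qquad
D^jv=\bigl(F(u^+)-F(u^-)\bigr)\nu_{J_u}\,\Hn\res J_u .
\]
Merely Lipschitz functions $F$ were treated by Ambrosio and Dal Maso \cite{AD}; Brena and Gigli \cite{BG} later gave another proof, which starts from Vol'pert's formula.

Lower semicontinuity problems and conservation laws with discontinuous flux lead to compositions $v(x)=F(x,u(x))$ in which $F$ is only Sobolev or $BV$ in $x$. De Cicco, Fusco and Verde \cite{DFV1,DFV2} computed $Dv$ when $h=1$, and Crasta and De Cicco \cite{CD} when $n=1$. Further results for scalar $u$ can be found in \cite{DC,CDM}. The theorem of \cite{ACDD}, stated below as Theorem~\ref{main}, covers all $n$ and $h$. It says that $\Dd v$ acquires the expected term $\Dd_xF(\cdot,z)$, evaluated at $z=\tilde u(x)$, and that the additional jumps lie on a rectifiable set depending only on $F$.

The proof in \cite{ACDD}, the only one we know of in this generality, first shows that $v\in BV_{\rm loc}$ and then identifies $\Dd v$ by blow-up. Its authors remark that convolutions do not appear to be applicable when $h>1$. We show that they are, provided that $F$ and $u$ are regularized \emph{at the same scale}. We differentiate
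\[
v_\eps(x)=F_\eps(x,u_\eps(x))
\]
by the classical chain rule, and write the result as an integral against the measures $D_xF(\cdot,z)$ and $Du$. A point $y$ contributes to this integral only when $|x-y|<\eps$. If $y$ lies outside a rectifiable set $N$, then $u_\eps(x)$ and $\nabla_zF_\eps(x,u_\eps(x))$ converge for such $x$, and dominated convergence applies. The contribution of $N$ need not be computed: it is bounded by a measure concentrated on $N$, so it does not affect the diffuse part. This one computation gives $v\in BV_{\rm loc}$, the bound on $|Dv|$ and the formula for $\Dd v$. It uses no tangent measures, Poincar\'e inequality, compactness in $BV$ or slicing, and it does not assume Vol'pert's theorem.

Two other parts of the argument also become shorter. We define the exceptional set of $F$ as a countable union of approximate discontinuity sets, so its rectifiability is immediate. We obtain the approximate differentiability of $F(\cdot,u(x))$ at $x$ by subtraction from that of $v$, which avoids the simultaneous differentiation of all the functions $F(\cdot,z)$ in \cite[Lemma~4.4]{ACDD}.

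Several ingredients come from earlier work. Regularization of $F$ alone, leading to $F_\eps(x,u(x))$, is used in \cite{DFV2,CD} and \cite[Lemma~3.7]{ACDD}. Passing to the limit in the product of a mollified function and a mollified measure by means of Fubini's theorem is a known device. See Ambrosio, De Lellis and Mal\'y \cite{ADM}, where an error term is also confined to the approximate discontinuity set, and the explicit bilinear statement of Inversi \cite[Section~3.1]{I}. Finally, the passage from a countable dense set of values of $z$ to all values, which underlies our three lemmas, and the computation of the traces of $v$ are adapted from \cite[Lemma~3.9, Proposition~4.2, Section~5]{ACDD}. Apart from the textbook facts of Section~\ref{s:prelim}, everything we use is proved here.

\section{Notation and preliminary results}\label{s:prelim}

Our notation is that of \cite{AFP}. Gradients of scalar functions are row vectors, matrices carry the Euclidean norm, $\fint$ denotes a mean value, and $A^c=\R^n\setminus A$. Radon measures are nonnegative, and moduli of continuity are nondecreasing.

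\medskip\noindent
{\bf Densities.} Given a Radon measure $\mu$ and a locally finite, possibly vector-valued, measure $\eta$, we write
\[
\frac{d\eta}{d\mu}(x):=\lim_{r\downarrow0}\frac{\eta(B_r(x))}{\mu(B_r(x))}.
\]
By Besicovitch's theorem \cite[Theorem~2.22]{AFP}, this limit exists and is finite $\mu$-a.e., and it is the density of the part of $\eta$ that is absolutely continuous with respect to $\mu$. We set $d\eta/d\mu=0$ at the remaining points.

\medskip\noindent
{\bf Approximate limits and convolutions.} Let $w\in L^1_{\rm loc}(\R^n;\R^m)$. Let $(E_r)_{r>0}$ be the family of balls $B_r(x)$, or one of the two families of half balls $B_r^\pm(x)=\{y\in B_r(x):\pm\langle y-x,\nu\rangle>0\}$ associated with a unit vector $\nu$. We say that $w$ \emph{has limit $a$ along $E_r$} if
\[
\lim_{r\downarrow0}\fint_{E_r}|w(y)-a|\,dy=0 .
\]
The limit along balls is the approximate limit $\tilde w(x)$, and $S_w$ is the Borel set where it does not exist. The limits along half balls are the traces $w^\pm(x)$. The jump set $J_w\subset S_w$ consists of the points where, for some $\nu$, both traces exist and are different. We call $w$ approximately differentiable at $x\notin S_w$, with approximate gradient $\nabla w(x)$, if
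\[
\fint_{B_r(x)}|w(y)-\tilde w(x)-\nabla w(x)(y-x)|\,dy=o(r).
\]

Fix $\rho\in C_c^\infty(B_1(0))$ with $\rho\ge0$ and $\int\rho=1$, and put $\rho_\eps=\eps^{-n}\rho(\cdot/\eps)$ and $w_\eps=w*\rho_\eps$. If $x\notin S_w$ and $|\xi|\le1$, then as $\eps\downarrow 0$
\begin{equation}\label{conv}
|w_\eps(x+\eps\xi)-\tilde w(x)|
\le\frac{\|\rho\|_\infty}{\eps^n}\int_{B_{2\eps}(x)}|w(y)-\tilde w(x)|\,dy\longrightarrow0 .
\end{equation}

\medskip\noindent
{\bf Structure of the derivative.} For $w\in BV_{\rm loc}(\R^n;\R^m)$, the jump and diffuse parts of $Dw$ are $D^jw=Dw\res J_w$ and $\Dd w=Dw-D^jw$. By \emph{rectifiable} we mean Borel and countably $\Hn$-rectifiable. We use three standard facts \cite[Theorems~3.78, 3.77 and~3.83]{AFP}.
\begin{itemize}
\item[(P1)] $S_w$ is rectifiable and $\Hn(S_w\setminus J_w)=0$.
\item[(P2)] If $\Sigma$ is rectifiable and oriented by a unit normal $\nu_\Sigma$, the traces $w^\pm$ exist $\Hn$-a.e.\ on $\Sigma$, and $Dw\res\Sigma=(w^+-w^-)\otimes\nu_\Sigma\,\Hn\res\Sigma$.
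\item[(P3)] $w$ is approximately differentiable $\Ln$-a.e., and $\nabla w=dDw/d\Ln$ a.e.
\end{itemize}
The two traces in (P2) agree outside $J_w$. Hence
\begin{equation}\label{split}
D^jw=Dw\res\Sigma,\qquad \Dd w=Dw\res\Sigma^c
\qquad\text{for every rectifiable }\Sigma\supset S_w .
\end{equation}

\section{The chain rule}

From now on $F\colon\R^n\times\R^h\to\R$ satisfies the hypotheses of \cite{ACDD}:
\begin{itemize}
\item[(a)] $F(\cdot,z)\in BV_{\rm loc}(\R^n)$ for each $z\in\R^h$.
\item[(b)] $F(x,\cdot)\in C^1(\R^h)$ for each $x$ outside an $\Ln$-null set $C_F$.
\item[(H1)] $|\nabla_zF|\le M$ on $C_F^c\times\R^h$, where $M$ is a constant.
\item[(H2)] Each compact $H\subset\R^h$ admits a modulus of continuity $\tilde\omega_H$ with
\[
|\nabla_zF(x,z)-\nabla_zF(x,z')|\le\tilde\omega_H(|z-z'|)
\qquad(x\notin C_F,\ z,z'\in H).
\]
\item[(H3)] Each compact $H\subset\R^h$ admits a modulus of continuity $\omega_H$ and a Radon measure $\lambda_H$ such that, on bounded Borel sets $A$,
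\[
|\Dd_xF(\cdot,z)(A)-\Dd_xF(\cdot,z')(A)|\le\omega_H(|z-z'|)\,\lambda_H(A)
\qquad(z,z'\in H).
\]
\item[(H4)] The least upper bound $\sigma$ of the measures $|D_xF(\cdot,z)|$, $z\in\R^h$, is a Radon measure.
\end{itemize}
Our exceptional set, which is rectifiable by (P1), is
\begin{equation}\label{NF}
\NF:=\bigcup_{q\in\Q^h}S_{F(\cdot,q)} .
\end{equation}
We write $\tilde F(x,z)$, $F^\pm(x,z)$ and $\nabla_xF(x,z)$ for the approximate limit, the traces and the approximate gradient of $F(\cdot,z)$ at $x$. In Section~\ref{s:fine} we show that, for $x\notin\NF$, the function $\tilde F(x,\cdot)$ is defined on all of $\R^h$ and is of class $C^1$.

\begin{theorem}[{\cite[Theorem~3.2]{ACDD}}]\label{main}
Let $u\in BV_{\rm loc}(\R^n;\R^h)$ and $v(x):=F(x,u(x))$. Then $v\in BV_{\rm loc}(\R^n)$, $|Dv|\le\sigma+M|Du|$, and the following hold.
\begin{itemize}
\item[(i)] (diffuse part) If $\mu$ is any Radon measure with $\sigma+|Du|\ll\mu$, then for $\mu$-a.e.\ $x$
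\begin{equation}\label{diffuse}
\frac{d\Dd v}{d\mu}(x)
=\frac{d\Dd_xF(\cdot,z)}{d\mu}(x)\bigg|_{z=\tilde u(x)}
+\nabla_z\tilde F(x,\tilde u(x))\,\frac{d\Dd u}{d\mu}(x).
\end{equation}
\item[(ii)] (jump part) $S_v\subset\NF\cup S_u$, so $J_v$ is contained in $\Sigma:=\NF\cup J_u$ up to an $\Hn$-null set. Given any orientation $\nu_\Sigma$, at $\Hn$-a.e.\ $x\in\Sigma$ the traces $F^\pm(x,z)$ exist for all $z$, and
\begin{equation}\label{jump}
D^jv=\bigl(F^+(x,u^+(x))-F^-(x,u^-(x))\bigr)\,\nu_\Sigma\,\Hn\res\Sigma .
\end{equation}
\item[(iii)] (approximate gradient) For $\Ln$-a.e.\ $x$, the function $F(\cdot,u(x))$ is approximately differentiable at $x$, and
\begin{equation}\label{grad}
\nabla v(x)=\nabla_xF(x,u(x))+\nabla_zF(x,u(x))\,\nabla u(x).
\end{equation}
\end{itemize}
\end{theorem}

On $\NF\cup S_u$ the quantities $\tilde u$ and $\nabla_z\tilde F$ may be undefined. We shall see that both sides of \eqref{diffuse} vanish $\mu$-a.e.\ on this set, whatever values are assigned to them.

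\begin{remark}
In \cite{ACDD} the inclusion in (ii) is written $J_v\subset\NF\cup J_u$. It has to be read up to $\Hn$-null sets, for any choice of $\NF$. To see this, take $n=h=2$, $F(x,z)=z_1$ and $u(x)=(\operatorname{sign}(x_1-a_1),\operatorname{sign}(x_2-a_2))$. Then $a\in J_v\setminus J_u$, and the point $a$ is arbitrary.
\end{remark}

The Sobolev chain rule is a special case.

\begin{corollary}
Suppose in addition that $u$ and all the functions $F(\cdot,z)$ are in $W^{1,1}_{\rm loc}$. Then $v\in W^{1,1}_{\rm loc}(\R^n)$, with weak gradient given by \eqref{grad}.
\end{corollary}

\begin{proof}
The absolutely continuous part of $\sigma$ is still an upper bound for the measures $|D_xF(\cdot,z)|$, so $\sigma\ll\Ln$. Thus $|Dv|\le\sigma+M|Du|\ll\Ln$, and (P3) applies.
\end{proof}

The next lemma gives a meaning to the first term on the right of \eqref{diffuse}. It is the only place where (H3) is used.

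\begin{lemma}\label{density}
Let $\mu$ be a Radon measure with $\sigma\ll\mu$. There is a Borel set $A$ with $\mu(A^c)=0$ such that
\[
f(x,z):=\lim_{r\downarrow0}f_r(x,z),
\qquad
f_r(x,z):=\frac{\Dd_xF(\cdot,z)(B_r(x))}{\mu(B_r(x))},
\]
exists for all $(x,z)\in A\times\R^h$. Extended by $0$ for $x\notin A$, the function $f$ is Borel, is continuous in $z$, and satisfies
\begin{equation}\label{fprop}
|f(x,z)|\le\frac{d\sigma}{d\mu}(x),
\qquad
\Dd_xF(\cdot,z)=f(\cdot,z)\,\mu
\qquad\text{for all }x,\ z .
\end{equation}
\end{lemma}

\begin{proof}
Let $H_k=\{|z|\le k\}$, $k=1,2,\dots$ Choose a Borel set $A$ of full $\mu$-measure on which the limits defining the densities of the countably many measures $\sigma$, $\lambda_{H_k}$ and $\Dd_xF(\cdot,q)$, $q\in\Q^h$, exist and are finite. For $x\in A$ and $z,z'\in H_k$, (H3) gives
\[
\limsup_{r\downarrow0}|f_r(x,z)-f_r(x,z')|
\le\omega_{H_k}(|z-z'|)\,\frac{d\lambda_{H_k}}{d\mu}(x).
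\]
Taking $z'$ rational and close to $z$, we see that $f_r(x,z)$ is Cauchy as $r\downarrow0$. The same inequality then shows that $f(x,\cdot)$ is continuous. Since $f$ is Borel in $x$, it is jointly Borel. Finally, \eqref{fprop} follows from $|\Dd_xF(\cdot,z)|\le\sigma\ll\mu$ and Besicovitch's theorem.
\end{proof}

\section{Fine properties of $F$}\label{s:fine}

If $u\in L^1_{\rm loc}(\R^n;\R^h)$, then $F(\cdot,u(\cdot))$ is measurable by (a) and (b). By (H1) its modulus is at most $|F(\cdot,0)|+M|u|$ a.e., so it is locally integrable. The first lemma computes both its approximate limits and its traces.

\begin{lemma}\label{limits}
Let $(E_r)$ be a family of balls or half balls as in Section~\ref{s:prelim}. Suppose that $F(\cdot,q)$ has a limit $G(q)$ along $E_r$ for every $q\in\Q^h$. Then $F(\cdot,z)$ has a limit $G(z)$ along $E_r$ for every $z\in\R^h$. If $u$ has limit $a$ along $E_r$, then $F(\cdot,u(\cdot))$ has limit $G(a)$.
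\end{lemma}

\begin{proof}
By (H1), $G$ is $M$-Lipschitz on $\Q^h$; extend it to $\R^h$ by continuity. For $y\notin C_F$ and $q\in\Q^h$,
\[
|F(y,u(y))-G(a)|\le M|u(y)-a|+|F(y,q)-G(q)|+2M|a-q| .
\]
Average over $E_r$, let $r\downarrow0$, and then let $q\to a$. This proves the second assertion, and the first is the case $u\equiv z$.
\end{proof}

In particular, $S_{F(\cdot,z)}\subset\NF$ for every $z\in\R^h$.

Now let $F_\eps(\cdot,z):=F(\cdot,z)*\rho_\eps$. By (b), (H1) and dominated convergence, $F_\eps\in C^1(\R^n\times\R^h)$, with
\begin{equation}\label{Feps}
\begin{split}
\nabla_xF_\eps(\cdot,z)&=F(\cdot,z)*\nabla\rho_\eps=D_xF(\cdot,z)*\rho_\eps,\\
\nabla_zF_\eps(\cdot,z)&=\nabla_zF(\cdot,z)*\rho_\eps .
\end{split}
\end{equation}
Thus $\nabla_zF_\eps$ satisfies the bounds (H1) and (H2) at every point.

\begin{lemma}\label{C1}
Let $x\notin\NF$ and $|\xi|\le1$. Then $\tilde F(x,\cdot)\in C^1(\R^h)$, and
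\[
F_\eps(x+\eps\xi,\cdot)\to\tilde F(x,\cdot)
\qquad\text{in $C^1_{\rm loc}(\R^h)$ as $\eps\downarrow0$.}
\]
\end{lemma}

\begin{proof}
Pointwise convergence follows from \eqref{conv}. The gradients in $z$ are bounded by $M$ and are equicontinuous on compact sets. By the Arzel\`a--Ascoli theorem, every sequence $\eps_k\downarrow0$ has a subsequence along which the functions converge in $C^1_{\rm loc}$. The limit can only be $\tilde F(x,\cdot)$.
\end{proof}

\section{Proof of the chain rule}

Fix $u\in BV_{\rm loc}(\R^n;\R^h)$ and set
\[
N:=\NF\cup S_u,\qquad\theta:=\sigma+M|Du| .
\]
The set $N$ is rectifiable, hence $\Ln$-null. Lemma~\ref{limits}, applied to balls, gives
\begin{equation}\label{vtilde}
S_v\subset N,\qquad \tilde v(y)=\tilde F(y,\tilde u(y))\quad\text{for }y\notin N .
\end{equation}

\medskip\noindent
{\bf The $BV$ bound and the diffuse part.} Let $\mu$ be as in (i), let $f$ be given by Lemma~\ref{density}, and put $g:=d\Dd u/d\mu$. Define
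\[
v_\eps(x):=F_\eps(x,u_\eps(x)),\qquad p_\eps(x):=\nabla_zF_\eps(x,u_\eps(x)),
\]
and, for $x\in\R^n$ and $y\notin N$,
\[
T_\eps(x,y):=f(y,u_\eps(x))+p_\eps(x)\,g(y),
\qquad
T(y):=f(y,\tilde u(y))+\nabla_z\tilde F(y,\tilde u(y))\,g(y).
\]
Put $T:=0$ on $N$. By \eqref{fprop} and $|p_\eps|\le M$,
\begin{equation}\label{dom}
|T_\eps(x,y)|\le m(y):=\frac{d\sigma}{d\mu}(y)+M|g(y)|,
\qquad\text{and}\qquad m\,\mu\le\theta .
\end{equation}
For $y\notin N$ and $|\xi|\le1$ we have $u_\eps(y+\eps\xi)\to\tilde u(y)$ by \eqref{conv}. Hence Lemma~\ref{C1}, the continuity of $f(y,\cdot)$ and \eqref{vtilde} give
\begin{equation}\label{pointwise}
T_\eps(y+\eps\xi,y)\to T(y),\qquad v_\eps(y)\to\tilde v(y).
\end{equation}
In particular $T$ is Borel and $|T|\,\mu\le\theta\res N^c$. Moreover $v_\eps\to v$ in $L^1_{\rm loc}$, because the convergence holds a.e.\ and $|v_\eps|\le|F_\eps(\cdot,0)|+M|u_\eps|$, where the right-hand side converges in $L^1_{\rm loc}$.

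Fix $x$, so that $z=u_\eps(x)$ and $p=p_\eps(x)$ are constants. The classical chain rule and \eqref{Feps} give
\[
\nabla v_\eps(x)=\int_{\R^n}\rho_\eps(x-y)\,d\bigl[D_xF(\cdot,z)+p\,Du\bigr](y).
\]
The measure in brackets has total variation at most $\theta$. By \eqref{split} and \eqref{fprop}, on $N^c$ it has density $T_\eps(x,\cdot)$ with respect to $\mu$. Therefore, for every $x$,
\[
\biggl|\nabla v_\eps(x)-\int_{N^c}\rho_\eps(x-y)\,T_\eps(x,y)\,d\mu(y)\biggr|
\le\int_N\rho_\eps(x-y)\,d\theta(y).
\]
Test this inequality with $\phi\in C_c^\infty(\R^n)$. Integrating by parts in the first term, and using Fubini's theorem and the substitution $x=y+\eps\xi$ in the other two, we obtain
\begin{multline*}
\biggl|\int_{\R^n}v_\eps\nabla\phi\,dx
+\int_{N^c}\int_{B_1(0)}\rho(\xi)\,\phi(y+\eps\xi)\,T_\eps(y+\eps\xi,y)\,d\xi\,d\mu(y)\biggr|\\
\le\int_N\int_{B_1(0)}\rho(\xi)\,|\phi(y+\eps\xi)|\,d\xi\,d\theta(y).
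\end{multline*}
For $\eps\le1$ only points $y$ in a fixed compact set contribute. By \eqref{dom}, \eqref{pointwise} and dominated convergence, letting $\eps\downarrow0$ yields
\begin{equation}\label{key}
\biggl|\int_{\R^n}v\,\nabla\phi\,dx+\int_{\R^n}\phi\,T\,d\mu\biggr|\le\int_N|\phi|\,d\theta .
\end{equation}
By the Riesz representation theorem, the distribution $Dv-T\mu$ is a measure with $|Dv-T\mu|\le\theta\res N$. Since $|T|\,\mu\le\theta\res N^c$, it follows that
\[
v\in BV_{\rm loc}(\R^n),\qquad|Dv|\le\theta,\qquad Dv\res N^c=T\mu .
\]
As $S_v\subset N$, \eqref{split} gives $\Dd v=T\mu$. This is \eqref{diffuse} on $N^c$.

On $N$ the measures $\Dd v$, $\Dd u$ and $\Dd_xF(\cdot,q)$, $q\in\Q^h$, all vanish by \eqref{split}. So at $\mu$-a.e.\ $y\in N$ all their densities are zero, and then $f(y,\cdot)\equiv0$ by continuity. Both sides of \eqref{diffuse} vanish at such points, and (i) is proved.

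\medskip\noindent
{\bf The jump part.} The inclusion $S_v\subset N$ is in \eqref{vtilde}. By (P1), $N$ differs from $\Sigma=\NF\cup J_u$ by an $\Hn$-null set, so \eqref{split} and (P2) give
\[
D^jv=Dv\res N=(v^+-v^-)\,\nu_\Sigma\,\Hn\res\Sigma .
\]
Again by (P2), at $\Hn$-a.e.\ $x\in\Sigma$ the countably many functions $u$ and $F(\cdot,q)$, $q\in\Q^h$, all have traces. At such a point Lemma~\ref{limits}, applied to half balls, shows that $F^\pm(x,z)$ exist for every $z$ and that $v^\pm(x)=F^\pm(x,u^\pm(x))$. This proves (ii).

\medskip\noindent
{\bf The approximate gradient.} By (P3) and Lebesgue's differentiation theorem, at $\Ln$-a.e.\ $x\notin C_F$ the functions $u$ and $v$ are approximately differentiable, $\tilde u(x)=u(x)$, and
\begin{equation}\label{leb}
\lim_{r\downarrow0}\fint_{B_r(x)}|\nabla_zF(y,z)-\nabla_zF(x,z)|\,dy=0
\end{equation}
for every $z\in\Q^h$. By (H2), \eqref{leb} then holds for every $z\in\R^h$.

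Fix such an $x$, and put $z=u(x)$, $L=\nabla u(x)$, $p=\nabla_zF(x,z)$ and $H=\overline{B_1(z)}$. Let $|L|r\le1$ and $y\in B_r(x)\setminus C_F$. Adding and subtracting $F(y,z+L(y-x))$, and using (H1) and (H2), we find
\begin{multline*}
|v(y)-F(y,z)-pL(y-x)|\\
\le M\,|u(y)-z-L(y-x)|+|L|r\,\Bigl(\tilde\omega_H(|L|r)+|\nabla_zF(y,z)-p|\Bigr).
\end{multline*}
By the choice of $x$, the mean of the right-hand side over $B_r(x)$ is $o(r)$. Thus $v-F(\cdot,z)$ is approximately differentiable at $x$, with gradient $pL$. Since $v$ is approximately differentiable at $x$, so is $F(\cdot,z)$, and its gradient is $\nabla v(x)-pL$. This is (iii), and the proof of Theorem~\ref{main} is complete.
\qed

\begin{thebibliography}{99}

\bibitem{ACDD}
L.~Ambrosio, G.~Crasta, V.~De Cicco and G.~De Philippis,
\emph{A nonautonomous chain rule in $W^{1,p}$ and $BV$},
Manuscripta Math. \textbf{140} (2013), 461--480.
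Statement numbers refer to arXiv:1512.02839.

\bibitem{AD}
L.~Ambrosio and G.~Dal Maso,
\emph{A general chain rule for distributional derivatives},
Proc. Amer. Math. Soc. \textbf{108} (1990), 691--702.

\bibitem{ADM}
L.~Ambrosio, C.~De Lellis and J.~Mal\'y,
\emph{On the chain rule for the divergence of $BV$-like vector fields: applications, partial results, open problems},
in: Perspectives in Nonlinear Partial Differential Equations, Contemp. Math. \textbf{446}, Amer. Math. Soc., 2007, 31--67.

\bibitem{AFP}
L.~Ambrosio, N.~Fusco and D.~Pallara,
\emph{Functions of Bounded Variation and Free Discontinuity Problems},
Oxford University Press, 2000.

\bibitem{BG}
C.~Brena and N.~Gigli,
\emph{About the general chain rule for functions of bounded variation},
Nonlinear Anal. (2024), article 113518; arXiv:2307.06008.

\bibitem{CD}
G.~Crasta and V.~De Cicco,
\emph{A chain rule formula in the space $BV$ and applications to conservation laws},
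SIAM J. Math. Anal. \textbf{43} (2011), 430--456.

\bibitem{CDM}
G.~Crasta, V.~De Cicco and A.~Malusa,
\emph{On the divergence of the composition of irregular fields with $BV$ functions},
preprint (2026), arXiv:2604.14033.

\bibitem{DC}
V.~De Cicco,
\emph{Nonautonomous chain rules in $BV$ with Lipschitz dependence},
Milan J. Math. \textbf{84} (2016), 243--267.

\bibitem{DFV1}
V.~De Cicco, N.~Fusco and A.~Verde,
\emph{On $L^1$-lower semicontinuity in $BV$},
J. Convex Anal. \textbf{12} (2005), 173--185.

\bibitem{DFV2}
V.~De Cicco, N.~Fusco and A.~Verde,
\emph{A chain rule formula in $BV$ and application to lower semicontinuity},
Calc. Var. Partial Differential Equations \textbf{28} (2007), 427--447.

\bibitem{I}
M.~Inversi,
\emph{Fine dissipative properties of Euler solutions with measure first derivatives},
preprint (2025), arXiv:2510.10704.

\bibitem{V}
A.~I.~Vol'pert,
\emph{The spaces $BV$ and quasilinear equations},
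Math. USSR-Sb. \textbf{2} (1967), 225--267.

\end{thebibliography}

\end{document}
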